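\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator*{\Ave}{Ave}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Thresholding expansions in Banach spaces]{Thresholding expansions and complemented subspaces of spaces with a quasi-greedy basis}
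\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A separable Banach space has a Schauder frame if and only if it is complemented in a space with a Schauder basis, and Enflo showed that this can fail. We study the corresponding existence problem for the Thresholding Greedy Algorithm. Every separable Banach space turns out to have a frame for which the algorithm converges, with constant arbitrarily close to one. In contrast, a frame for which the weak version of the algorithm converges exists if and only if the space is complemented in a quasi-Banach space with a quasi-greedy basis, and we show that this is a genuine restriction. Every Banach space that fails type $2-\epsilon$ or cotype $2+\epsilon$ for some $\epsilon>0$, in particular $\ell_p$ for $p\neq2$, has a subspace that is not complemented in any space with a quasi-greedy basis.
\end{abstract}

\maketitle

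\section{Introduction}\noindent
The Thresholding Greedy Algorithm (TGA) approximates a vector by keeping the terms of its expansion that have large coefficients and discarding the others. The bases for which this procedure converges are the quasi-greedy bases of Konyagin and Temlyakov \cite{KT99,Woj}. One of the first things to ask about a method of representation is in which spaces it can be used at all.

For expansions summed in a fixed order the answer is classical. A separable Banach space has a Schauder frame, that is, a possibly redundant expansion $f=\sum_n x_n^*(f)x_n$, if and only if it is complemented in a space with a Schauder basis, and if and only if it has the bounded approximation property \cite{JRZ,Pel,CHL}. Enflo \cite{Enf} showed that some spaces have no such expansion, and Szankowski \cite{Sza} found examples inside every space that fails type $2-\epsilon$ or cotype $2+\epsilon$.

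Much less is known for the TGA. Dilworth, Kalton and Kutzarova \cite{DKK} proved that $C[0,1]$ has no quasi-greedy basis. This obstruction disappears when the space is enlarged, because they also proved that $\XX\oplus\ell_1$ has an almost greedy basis whenever $\XX$ has a Schauder basis (see also \cite{AADK}). Hence every separable space with the bounded approximation property is complemented in a space with a quasi-greedy basis. The linear counterexamples do not settle what happens for the remaining spaces. The order of summation in the TGA depends on the vector, and a quasi-greedy basis is not required to be a Schauder basis in any order (see \cite[Problem 14]{AAT} and the nonlocally convex example in \cite{AABB}).

Albiac, Ansorena and Berasategui \cite{AAB} removed the Schauder basis from the construction of \cite{DKK}. Their Theorem 5.4 shows that $\XX\oplus\ell_2$ has a bidemocratic basis for \emph{every} separable Banach space $\XX$. Bidemocratic bases are truncation quasi-greedy, a property that accounts for many features of quasi-greedy bases but does not make the TGA converge \cite{AABBL}. This leaves two questions. Does every separable Banach space admit some expansion for which the TGA converges? Is every separable Banach space complemented in a space with a quasi-greedy basis?

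In this paper we answer the first question in the positive and the second in the negative, and we identify the property that separates them.
\begin{itemize}[leftmargin=*]
\item Every separable Banach space has a quasi-greedy frame with constant at most $1+\epsilon$ (Theorem~\ref{thm:frames}). No approximation property is needed.
\item A separable Banach space is complemented in a quasi-Banach space with a quasi-greedy basis if and only if it has a quasi-greedy frame that is also truncation quasi-greedy. Equivalently, it has a frame for which the \emph{weak} TGA, which allows a fixed relative tolerance in the threshold, converges (Theorem~\ref{thm:dilation}).
\item Every Banach space that fails type $2-\epsilon$ or cotype $2+\epsilon$ for some $\epsilon>0$ has a subspace that does not satisfy these conditions (Theorem~\ref{thm:main}).
\end{itemize}
For bases, the TGA and the weak TGA converge simultaneously \cite{KT02}. For frames they differ even at the level of spaces: exact thresholding is always possible, whereas in some subspaces of $\ell_p$ any tolerance destroys convergence, whatever the system. It also follows that \cite[Theorem 5.4]{AAB} has no quasi-greedy version, regardless of the summand that replaces $\ell_2$.

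The two main results need different methods. For the positive one, we regard a thresholding operator as a sum of ridge functions and prescribe it shell by shell. This combines the duality argument familiar from neural network approximation \cite{Cyb} with the support theorem for the Radon transform \cite{Hel,Str}. The closest precedent we know is Terenzi's theorem \cite{Ter}, which recovers each vector of a separable space from a biorthogonal expansion by means of a permutation and brackets depending on the vector. Here the system is redundant, but there are no brackets and the order is dictated by the size of the coefficients.

For the negative result we use Enflo's trace method on a variant of Szankowski's space. The TGA provides no bounded finite-rank operators whose traces could be compared. It does provide local substitutes, which are compatible with each other up to errors that are sums of unconditionally small terms. We build a space in which such errors have negligible trace. The device that achieves this, testing three directions in a two-dimensional block, is adapted from constructions of spaces without local unconditional structure \cite{JLS,KTJ}.

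\section{Background and terminology}\noindent
Scalars are real or complex. We denote the field by $\FF$ and the set of unimodular scalars by $\EE$. Subspaces are closed, and $B_\XX$ is the closed unit ball of $\XX$. We say that $\XX$ is \emph{complemented in} $\YY$ if there are bounded operators $J\colon\XX\to\YY$ and $P\colon\YY\to\XX$ with $PJ=\mathrm{Id}_\XX$. The symbol $\lesssim$ denotes an inequality up to a constant.

A \emph{system} in a Banach space $\XX$ is a sequence $(x_n,x_n^*)_{n=1}^\infty$ in $\XX\times\XX^*$ such that $(x_n)$ is bounded and $(x_n^*)$ is weak* null, hence bounded. Biorthogonality is not assumed. For $f\in\XX$, $t>0$ and $A\subseteq\NN$ finite, put
\[
S_A(f)=\sum_{n\in A}x_n^*(f)\,x_n,\qquad A(f,t)=\{n\colon \abs{x_n^*(f)}\ge t\}.
\]
Let $0<\theta\le1$. A set $A$ is a \emph{$\theta$-greedy set of $f$ at level $t$} if
\[
\{n\colon\abs{x_n^*(f)}>t\}\subseteq A\subseteq A(f,\theta t).
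\]
Let $e_\theta(f,t)$ be the supremum of $\norm{f-S_A(f)}$ over these sets. We say that the \emph{$\theta$-greedy algorithm converges} if $\lim_{t\to0}e_\theta(f,t)=0$ for every $f\in\XX$. For $\theta<1$ this algorithm is the weak TGA. For $\theta=1$ it is the TGA, and convergence means that the nonzero-coefficient terms of $\sum_n x_n^*(f)x_n$ sum to $f$ when they are arranged by nonincreasing modulus of the coefficients, with ties broken in any way. We call $1$-greedy sets simply greedy sets.

A system is a \emph{quasi-greedy frame} with constant $K$ if the TGA converges and $\norm{S_A(f)}\le K\norm f$ for every $f$ and every greedy set $A$ of $f$.

The set function
\[
N(A)=\sup_{\abs{\lambda_n}\le1}\norm{\sum_{n\in A}\lambda_nx_n}=\sup_{y\in B_{\XX^*}}\sum_{n\in A}\abs{y(x_n)}
\]
is monotone and subadditive. A system is \emph{truncation quasi-greedy} with constant $K$ if
\begin{equation}\label{eq:TQG}
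\sup_{t>0}\,tN(A(f,t))\le K\norm f\quad\text{and}\quad\lim_{t\to0}tN(A(f,t))=0,\qquad f\in\XX.
\end{equation}

By a \emph{basis} of a quasi-Banach space $\YY$ we mean a bounded sequence $(y_n)$ with dense linear span and bounded biorthogonal functionals $(y_n^*)$. It need not be a Schauder basis. It is \emph{quasi-greedy} if $\norm{S_A(g)}\lesssim\norm g$ for $g\in\YY$ and $A$ a greedy set of $g$. We will use the following facts.

\begin{theorem}[See {\cite[Theorems 4.1 and 4.13, Corollary 4.5, Proposition 4.16]{AABW}}]\label{thm:known}
Let $(y_n)$ be a quasi-greedy basis of a quasi-Banach space $\YY$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item The TGA converges. In particular, $(y_n^*)$ separates the points of $\YY$.
\item There is $C$ such that $\norm{\sum_{n\in A}\lambda_ny_n}\le C\norm g$ whenever $g\in\YY$, $A$ is finite, and $\max_{n\in A}\abs{\lambda_n}\le\min_{n\in A}\abs{y_n^*(g)}$.
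\end{enumerate}
\end{theorem}

Property (ii) characterizes truncation quasi-greedy bases. For bases of Banach spaces it is equivalent to \eqref{eq:TQG}, as the first part of the proof of Theorem~\ref{thm:dilation} shows.

A basis is \emph{bidemocratic} if $\norm{\sum_{n\in A}y_n}\,\norm{\sum_{n\in B}y_n^*}\lesssim m$ for $\abs A,\abs B\le m$. Its \emph{unconditionality parameters} are $k_m=\sup_{\abs A\le m}\norm{S_A}$.

\section{Existence of quasi-greedy frames in separable Banach spaces}\noindent
Let $V$ be a normed space and $\XX$ a Banach space. A \emph{ridge map} from $V$ to $\XX$ is a map of the form
\[
v\mapsto b(v)\,\psi(\abs{b(v)}),
\]
where $b\in V^*$ and $\psi\colon[0,\infty)\to\XX$ is continuous, zero on $[0,1]$, and constant on a half-line. If $\norm b\le1/r$, this map vanishes on $rB_V$. A map $\Theta$ is \emph{equivariant} if $\Theta(\lambda v)=\lambda\Theta(v)$ for all $\lambda\in\EE$. Ridge maps are equivariant.

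Our first lemma allows us to alter a sum of ridge maps outside a ball without adding any term that is active on the ball. Its core is the differentiation proof of the support theorem for the Radon transform (cf.\ \cite{Str}).

\begin{lemma}\label{lem:ridge}
Let $V$ be finite-dimensional, $0<r<R$, and $\eta>0$. Let $\Theta\colon V\to\XX$ be continuous, equivariant, and zero on $rB_V$. Then there is a finite sum $\Lambda$ of ridge maps, whose functionals have norm at most $1/r$, such that $\norm{\Theta-\Lambda}\le\eta$ on $RB_V$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ be the real linear span of the functions $H\circ\ell$, where $\ell\colon V\to\mathbb R$ is real-linear with $\norm\ell<1/r$, and $H\in C^\infty(\mathbb R)$ is real-valued and vanishes on $(-\infty,1]$. We claim that every continuous real function on $RB_V$ that vanishes on $rB_V$ is a uniform limit of functions in $\mathcal R$.

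Let $\mu$ be a finite signed measure on $RB_V$ that annihilates $\mathcal R$. Fix $\ell$ and $H$ as above, with $H>0$ on $(1,\infty)$. Let $H_k$ be the $k$th primitive of $H$ that vanishes on $(-\infty,1]$. Given real-linear functionals $\ell_1,\dots,\ell_k$, we have
\[
\int H_k\circ(\ell+h_1\ell_1+\dots+h_k\ell_k)\,d\mu=0
\]
for all sufficiently small $h_1,\dots,h_k$. Differentiating once in each variable at the origin gives $\int\ell_1\cdots\ell_k\,(H\circ\ell)\,d\mu=0$. Since polynomials are dense, the measure $(H\circ\ell)\,\mu$ is zero. So $\mu$ vanishes on the open half-space $\{\ell>1\}$. These half-spaces cover $V\setminus rB_V$, hence $\mu$ is supported on $rB_V$. The claim follows from the Hahn--Banach theorem.

A partition of unity gives continuous real functions $p_j$ and vectors $z_j\in\XX$, finite in number, with $\norm{\Theta-\sum_jp_jz_j}\le\eta/3$ on $RB_V$. Multiplying each $p_j$ by $\min\{1,3\norm{\Theta(\cdot)}/\eta\}$ makes it vanish on $rB_V$ and raises the error to at most $2\eta/3$. By the claim there is a finite sum
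\[
G(v)=\sum_iH^{(i)}(\operatorname{Re}b_i(v))\,z_i',\qquad b_i\in V^*,\quad\norm{b_i}<1/r,\quad z_i'\in\XX,
\]
with each $H^{(i)}$ smooth and zero on $(-\infty,1]$, and $\norm{\Theta-G}\le\eta$ on $RB_V$.

Average with respect to the Haar probability measure on $\EE$, setting
\[
\Lambda(v)=\int_\EE\overline\lambda\,G(\lambda v)\,d\lambda.
\]
Since $\Theta$ is equivariant, $\norm{\Theta-\Lambda}\le\eta$ on $RB_V$. We have $\Lambda(v)=\sum_ig_i(b_i(v))z_i'$, where each $g_i\colon\FF\to\FF$ is continuous, equivariant, and zero on the unit disc. Thus $g_i(s)z_i'=s\,\psi_i(\abs s)$ with $\psi_i$ continuous and zero on $[0,1]$. Replacing $\psi_i(\sigma)$ with $\psi_i(\min\{\sigma,R/r\})$ does not change $\Lambda$ on $RB_V$.
\end{proof}

In the rest of this section $\XX$ is separable and infinite-dimensional. Choose increasing finite-dimensional subspaces $E_k\subseteq\XX$ with dense union, and increasing finite-dimensional subspaces $G_k\subseteq\XX^*$ such that the quotient maps
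\[
Q_k\colon\XX\to V_k:=\XX/\{f\colon b(f)=0\text{ for all }b\in G_k\}
\]
satisfy $\norm{Q_kf}\ge\frac k{k+1}\norm f$ for $f\in E_k$. Then $\norm{Q_kf}$ increases to $\norm f$ for every $f\in\XX$, and $Q_{k-1}$ factors through $Q_k$. We identify maps on $V_k$ with maps on $\XX$ that depend only on $Q_kf$. Under this identification $V_k^*=G_k$ isometrically.

The next lemma records the standard fact that nonlinear finite-dimensional approximations of the identity always exist.

\begin{lemma}\label{lem:Phi}
There are continuous maps $\Phi_k\colon\XX\to\XX$, depending only on $Q_kf$, such that for all $f\in\XX$ and $\lambda\in\FF$,
\[
\Phi_k(\lambda f)=\lambda\Phi_k(f),\qquad\norm{\Phi_k(f)}\le\norm f,\qquad\lim_k\Phi_k(f)=f.
\]
\end{lemma}

\begin{proof}
Take a strictly convex norm $\abs\cdot$ on $V_k$ with $\norm\cdot\le\abs\cdot\le2\norm\cdot$. Let $\Phi_k'(f)$ be the unique $g\in E_k$ that minimizes $\abs{Q_kf-Q_kg}$. This map is continuous and homogeneous. For $g\in E_k$,
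\[
\norm{\Phi_k'(f)-g}\le2\norm{Q_k\Phi_k'(f)-Q_kg}\le2(2+1)\norm{f-g}.
\]
Hence $\norm{\Phi_k'(f)-f}\le7\dist(f,E_k)$, which tends to zero. Put
\[
\Phi_k(f)=\min\left\{1,\frac{\norm{Q_kf}}{\norm{\Phi_k'(f)}}\right\}\Phi_k'(f),
\]
with $\Phi_k(f)=0$ if $\Phi'_k(f)=0$. Since $\norm{Q_kf}\to\norm f$, these maps have the required properties.
\end{proof}

\begin{proposition}\label{prop:Psi}
Given $\epsilon>0$, there are ridge maps $f\mapsto b_i(f)\psi_i(\abs{b_i(f)})$, $i\in\NN$, from $\XX$ to $\XX$, with $\norm{b_i}\le1$ and $\norm{b_i}\to0$, whose locally finite sum $\Psi$ satisfies
\[
\norm{\Psi(f)}\le(1+\epsilon)\norm f\quad\text{and}\quad\lim_{t\to0}t\,\Psi(f/t)=f,\qquad f\in\XX.
\]
\end{proposition}

\begin{proof}
Set $\chi_k(f)=\min\{1,(\norm{Q_kf}-k)_+\}$. Starting from $T_0=\Psi_0=0$, we define maps $T_k$ and $\Psi_k$ that depend only on $Q_kf$. First put
\[
T_k=(1-\chi_k)T_{k-1}+\chi_k\Phi_k.
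\]
The map $\chi_k(\Phi_k-\Psi_{k-1})$ is continuous and equivariant on $V_k$, and it vanishes on $kB_{V_k}$. Lemma~\ref{lem:ridge} gives a finite sum $\Lambda_k$ of ridge maps, with functionals of norm at most $1/k$, such that
\[
\Delta_k:=\Lambda_k-\chi_k(\Phi_k-\Psi_{k-1})
\]
has norm at most $2^{-k}\epsilon$ on $(k+2)B_{V_k}$. Put $\Psi_k=\Psi_{k-1}+\Lambda_k$. Then
\[
\Psi_k-T_k=(1-\chi_k)(\Psi_{k-1}-T_{k-1})+\Delta_k.
\]
If $\chi_k(f)<1$, then $\norm{Q_{k-1}f}<k+1$. So, by induction,
\begin{equation}\label{eq:shell}
\norm{\Psi_k(f)-T_k(f)}\le(1-2^{-k})\epsilon\quad\text{whenever }\norm{Q_kf}\le k+2.
\end{equation}

For $k\ge\norm f$ we have $\chi_k(f)=0$ and $\Lambda_k(f)=0$. Hence $\Psi=\lim_k\Psi_k=\sum_k\Lambda_k$ and $T=\lim_kT_k$ exist, and $\norm{\Psi-T}\le\epsilon$ on $\XX$ by \eqref{eq:shell}. The vector $T(f)$ is a convex combination of $0$ and the vectors $\Phi_k(f)$, so $\norm{T(f)}\le\norm f$. Since $\Psi$ vanishes on $B_\XX$, we obtain $\norm{\Psi(f)}\le(1+\epsilon)\norm f$ for all $f$.

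Let $f\ne0$ and let $l$ be any index with $Q_lf\ne0$. For small $t$ we have $\chi_l(f/t)=1$. Then $tT(f/t)$ is a convex combination of the vectors $\Phi_k(f)$, $k\ge l$. Therefore
\[
\limsup_{t\to0}\norm{t\Psi(f/t)-f}\le\sup_{k\ge l}\norm{\Phi_k(f)-f},
\]
and we let $l\to\infty$.
\end{proof}

\begin{theorem}\label{thm:frames}
For every $\epsilon>0$, every separable infinite-dimensional Banach space has a quasi-greedy frame with constant at most $1+\epsilon$.
\end{theorem}

\begin{proof}
Take $b_i$, $\psi_i$ and $\Psi$ from Proposition~\ref{prop:Psi}. For each $i$ choose
\[
1=s_{i,0}<s_{i,1}<\dots<s_{i,M_i}
\]
so that $\psi_i$ is constant on $[s_{i,M_i},\infty)$ and its oscillation on each interval $[s_{i,j-1},s_{i,j}]$ is at most $\min\{2^{-i}\epsilon,1/s_{i,M_i}\}$. For $1\le j\le M_i$ define
\[
x_{i,j}^*=\frac{b_i}{s_{i,j}},\qquad x_{i,j}=s_{i,j}\bigl(\psi_i(s_{i,j})-\psi_i(s_{i,j-1})\bigr).
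\]
We have $\norm{x_{i,j}}\le1$, and the functionals tend to zero in norm. So these pairs, enumerated in any way, form a system.

Let $A$ be a greedy set of $f$ at level $t$, and put $\sigma_i=\abs{b_i(f)}/t$. The pair $(i,j)$ belongs to $A$ if $s_{i,j}<\sigma_i$, and it does not if $s_{i,j}>\sigma_i$. Hence $\{j\colon(i,j)\in A\}$ is an initial segment $\{1,\dots,J_i\}$, possibly empty. Summing the telescoping series we get
\[
S_A(f)-t\Psi(f/t)=\sum_ib_i(f)\bigl(\psi_i(s_{i,J_i})-\psi_i(\sigma_i)\bigr).
\]
The $i$th term has norm at most $2^{-i}\epsilon\norm f$, and it vanishes if $b_i(f)=0$ or $\sigma_i>s_{i,M_i}$. It follows that $\norm{S_A(f)}\le(1+2\epsilon)\norm f$ and
\[
e_1(f,t)\le\norm{t\Psi(f/t)-f}+\epsilon\norm f\sum_{i\in I(t)}2^{-i},
\]
where $I(t)=\{i\colon0<\abs{b_i(f)}\le ts_{i,M_i}\}$. These sets decrease to the empty set as $t\to0$, so the TGA converges. Since $\epsilon$ is arbitrary, the proof is complete.
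\end{proof}

\section{Dilation of frames to quasi-greedy bases}\noindent
Every Schauder frame is the projection of a Schauder basis of a larger space \cite{CHL}. To obtain the analogous statement for thresholding we have to add truncation quasi-greediness. We first show that the weak TGA forces the limit condition in \eqref{eq:TQG}.

\begin{lemma}\label{lem:weak}
If the $\theta$-greedy algorithm converges for a system and some $0<\theta<1$, then $\lim_{t\to0}tN(A(f,t))=0$ for all $f\in\XX$.
\end{lemma}

\begin{proof}
Fix $f$ and write $e(t)=e_\theta(f,t)$. This function is bounded, because it tends to zero at the origin and only finitely many sets occur at levels $t\ge t_0>0$.

Let $D_t=\{n\colon\theta t\le\abs{x_n^*(f)}\le t\}$. Every $B\subseteq D_t$ is the difference of two nested $\theta$-greedy sets at level $t$, so $\norm{S_B(f)}\le2e(t)$. The sum of the moduli of finitely many scalars is at most four times the largest modulus of a subsum. Thus $\sum_{n\in D_t}\abs{x_n^*(f)y(x_n)}\le8e(t)$ for $y\in B_{\XX^*}$, and so $\theta tN(D_t)\le8e(t)$. The sets $D_{t\theta^{-j}}$, $j\ge1$, cover $A(f,t)$. Hence
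\[
tN(A(f,t))\le8\sum_{j=1}^\infty\theta^{j-1}e(t\theta^{-j}),
\]
which tends to zero by dominated convergence.
\end{proof}

\begin{theorem}\label{thm:dilation}
Let $\XX$ be a separable Banach space and $0<\theta<1$. The following are equivalent.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\XX$ is complemented in a quasi-Banach space with a quasi-greedy basis.
\item $\XX$ has a quasi-greedy frame that is truncation quasi-greedy.
\item $\XX$ has a system for which the $\theta$-greedy algorithm converges.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Let $(y_n)$ be a quasi-greedy basis of $\YY$ and let $PJ=\mathrm{Id}_\XX$. Put $x_n=Py_n$ and $x_n^*=y_n^*\circ J$. The greedy sums of $f$ are the images under $P$ of those of $Jf$. By Theorem~\ref{thm:known}, this system is a quasi-greedy frame and satisfies the inequality in \eqref{eq:TQG}.

Given $\eta>0$, choose a finite set $H$ and $g$ in the span of $\{y_n\colon n\in H\}$ with $\norm{Jf-g}\le\eta$. The coefficients of $Jf-g$ and $Jf$ agree outside $H$. So Theorem~\ref{thm:known}(ii) gives
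\[
tN(A(f,t))\le tN(H)+C\norm P\eta.
\]
This proves the limit in \eqref{eq:TQG}.

(ii)$\Rightarrow$(iii). If $A$ is a $\theta$-greedy set of $f$ at level $t$, then
\[
\norm{S_A(f)-S_{A(f,t)}(f)}\le tN(A(f,\theta t)).
\]
The right-hand side tends to zero, and $S_{A(f,t)}(f)\to f$.

(iii)$\Rightarrow$(i). For $\alpha=(\alpha_n)\in c_{00}$ put $A(\alpha,t)=\{n\colon\abs{\alpha_n}\ge t\}$ and
\[
\norm\alpha_\YY=\norm\alpha_\infty+\sup_{t>0}tN(A(\alpha,t))+\sup_{t>0}\norm{\sum_{n\in A(\alpha,t)}\alpha_nx_n}.
\]
A gauge of a similar kind is used in \cite[Section 3]{AABB}. This one is homogeneous. Given $\alpha$, $\beta$ and $t$, the set $D=A(\alpha,t/2)\cup A(\beta,t/2)$ contains $A(\alpha+\beta,t)$, and $tN(D)\le2(\norm\alpha_\YY+\norm\beta_\YY)$. The sequence
\[
(\alpha+\beta)\Ind_{A(\alpha+\beta,t)}-\alpha\Ind_{A(\alpha,t)}-\beta\Ind_{A(\beta,t)}
\]
is supported on $D$. It is bounded by $3t$, since each of the three truncations differs from the untruncated sequence by at most $t$. It follows that $\norm\cdot_\YY$ is a quasi-norm. Let $\YY$ be the completion of $c_{00}$. The unit vectors and the coordinate functionals are bounded, so the unit vectors are a basis of $\YY$.

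Let $A$ be a greedy set of $\alpha\in c_{00}$ at level $s$. Passing from $\alpha$ to $\alpha\Ind_A$ does not increase the first two terms of the quasi-norm. The set $A(\alpha\Ind_A,t)$ equals $A(\alpha,t)$ if $t>s$, and it equals $A$ if $t\le s$. Moreover, $\sum_{n\in A}\alpha_nx_n$ differs from $\sum_{n\in A(\alpha,s)}\alpha_nx_n$ by at most $sN(A(\alpha,s))$. Hence $\norm{\alpha\Ind_A}_\YY\le2\norm\alpha_\YY$.

If $A$ is a greedy set of $g\in\YY$, we can approximate $g$ by elements of $c_{00}$ for which $A$ is still greedy: take any close approximation and slightly increase the moduli of its entries on $A$. Therefore the unit vector basis of $\YY$ is quasi-greedy.

The map $\alpha\mapsto\sum_n\alpha_nx_n$ extends to a bounded operator $P\colon\YY\to\XX$. For $f\in\XX$, let $\alpha^t\in c_{00}$ be the restriction of $(x_n^*(f))_n$ to $A(f,t)$. If $t'<t$, then
\[
\norm{\alpha^{t'}-\alpha^t}_\YY\le t+\sup_{s\le t}sN(A(f,s))+2\sup_{s\le t}e_\theta(f,s).
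\]
By Lemma~\ref{lem:weak}, $Jf:=\lim_{t\to0}\alpha^t$ exists in $\YY$. Its coordinates are $(x_n^*(f))_n$, and $PJf=f$. The coordinate functionals separate the points of $\YY$ by Theorem~\ref{thm:known}(i). Hence $J$ is linear and has closed graph, so it is bounded.
\end{proof}

\section{Linearizing the TGA on finite-dimensional subspaces}\noindent
Throughout this section, $(x_n,x_n^*)$ is a quasi-greedy frame of $\XX$ that is also truncation quasi-greedy. We let $K$ be a common bound for its two constants and for $\sup_n\norm{x_n^*}$.

We replace thresholding of a vector by thresholding of a subspace. Given a finite-dimensional $E\subseteq\XX$, $t>0$, and a finite set $B$, put
\begin{align*}
A(E,t)&=\{n\colon\norm{x_n^*|_E}\ge t\},\\
u(B,E)&=\sup\Bigl\{\sum_{n\in B}\abs{x_n^*(f)}\abs{y(x_n)}\colon f\in B_E,\ y\in B_{\XX^*}\Bigr\}.
\end{align*}
The quantity $u(B,E)$ bounds the norm of $S_B$ on $E$ after an arbitrary change of signs. The proof below uses the dyadic splitting behind the logarithmic estimates of \cite[Lemma 8.2]{DKK} and \cite[Theorem 6.5]{AAB}, with the dimension in place of the cardinality.

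\begin{lemma}\label{lem:local}
Let $E\subseteq\XX$ have dimension $d\ge1$ and put $L=4K(1+\log_2d)$. For every $t>0$ the set $A(E,t)$ is finite, and the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=iii]
\item $\norm{S_{A(E,t)}|_E}\le L$.
\item If $F\subseteq E$, then $A(F,t)\subseteq A(E,t)$ and $u(A(E,t)\setminus A(F,t),F)\le L$.
\item $u(A(E,t),E)\le L+2K\log_2\max\{1,K/t\}$.
\item $\lim_{t\to0}S_{A(E,t)}(f)=f$ for every $f\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(f_i)_{i=1}^d$ be an Auerbach basis of $E$. Since $\norm{x_n^*|_E}\le\sum_i\abs{x_n^*(f_i)}$, we have $A(E,t)\subseteq\bigcup_iA(f_i,t/d)$. By \eqref{eq:TQG},
\begin{equation}\label{eq:NE}
tN(A(E,t))\le Kd^2\quad\text{and}\quad\lim_{t\to0}tN(A(E,t))=0.
\end{equation}

Let $f\in B_E$, $y\in B_{\XX^*}$, $M\ge1$ and $B\subseteq A(E,t)$, and suppose that $\abs{x_n^*(f)}\le Mt$ on $B$. We claim that
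\begin{equation}\label{eq:dyadic}
\sum_{n\in B}\abs{x_n^*(f)}\abs{y(x_n)}\le K\bigl(3+2\log_2(Md^2)\bigr).
\end{equation}
Put $r=\lceil\log_2(Md^2)\rceil$. For $1\le l\le r$, the indices with $2^{-l}Mt<\abs{x_n^*(f)}\le2^{1-l}Mt$ contribute at most
\[
2^{1-l}Mt\,N(A(f,2^{-l}Mt))\le2K.
\]
By \eqref{eq:NE}, the remaining indices contribute at most $2^{-r}Mt\,N(A(E,t))\le K$. This proves \eqref{eq:dyadic}.

For $f\in B_E$ we have $A(f,t)\subseteq A(E,t)$ and $\norm{S_{A(f,t)}(f)}\le K$. So (i) follows from \eqref{eq:dyadic} with $M=1$ and $B=A(E,t)\setminus A(f,t)$. If $f\in B_F$, then $\abs{x_n^*(f)}<t$ outside $A(F,t)$, and (ii) also follows with $M=1$. For (iii) take $M=\max\{1,K/t\}$. Finally, for $f\in B_E$,
\[
\norm{S_{A(E,t)}(f)-S_{A(f,t)}(f)}\le tN(A(E,t)),
\]
which gives (iv) by \eqref{eq:NE}.
\end{proof}

\section{Spaces that are not complemented in any space with a quasi-greedy basis}\noindent
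Fix $1\le p\le\infty$, $p\ne2$, let $p'$ be the conjugate exponent, and put $\delta=\abs{1/2-1/p}$. We begin with the combinatorial part of the construction. The use of several transversal partitions follows \cite{Sza} (see also \cite[Section 1.g]{LT2}).

Let $\TT=\bigcup_{k\ge0}\{0,1\}^k$ be the dyadic tree. We write $\abs j$ for the length of $j=(j_1,\dots,j_k)$ and $j^-$ for its parent. We identify a node $j$ with $\abs j\ge1$ with the edge joining $j^-$ to $j$. Let $(u_j,u_j^*)_{j\in\TT}$ be the unit vectors and coordinate functionals of $c_{00}(\TT)$. To each edge $j$ we attach three pairs:
\begin{align*}
e_{1,j}&=u_j, & y_{1,j}&=u_{j^-}^*,\\
e_{2,j}&=u_{j^-}, & y_{2,j}&=u_j^*,\\
e_{3,j}&=u_{j^-}+u_j, & y_{3,j}&=u_{j^-}^*-u_j^*.
\end{align*}
Note that $y_{\nu,j}(e_{\nu,j})=0$. For $k\ge1$ let $\Omega_k=\{1,2,3\}\times\{0,1\}^k$. Given $\omega=(\nu,j)\in\Omega_k$, we call $k$ its \emph{level} and $j_1,\dots,j_k$ its \emph{digits}. We define its \emph{class} $\kappa(\omega)\in\{1,\dots,12\}$ and its set of \emph{free positions} $I(\omega)$ by
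\begin{align*}
\kappa(\omega)&=\nu+3j_k+6\,(k\bmod2),\\
I(\omega)&=\{l\colon1\le l\le k-1,\ l\equiv\kappa(\omega)\ (\mathrm{mod}\ 12)\}.
\end{align*}

Say that $\omega'=(\nu',j')$ is \emph{linked} to $\omega=(\nu,j)\in\Omega_k$ if $y_{\omega'}(e_\omega)\ne0$. In that case the two edges share a vertex, so $j'$ is $j$, its parent, its sibling, or one of its two children. We record three consequences.
\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item Each index is linked to at most $15$ indices and has at most $15$ indices linked to it. Also, $\abs{y_{\omega'}(e_\omega)}\le1$.
\item If $\omega'$ is linked to $\omega$, then its level is $k-1$, $k$ or $k+1$, and $j'_l=j_l$ for $l\le k-1$. If its level is $k+1$, then also $j_k'=j_k$.
\item If $\omega'$ is linked to $\omega$, then $\kappa(\omega')\ne\kappa(\omega)$.
\end{enumerate}
For (L3), observe that two distinct edges with a common vertex differ in their last digit or in the parity of their length. If $j'=j$, then $\nu'\ne\nu$ because $y_\omega(e_\omega)=0$.

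The \emph{cell} of $\omega=(\nu,j)\in\Omega_k$ consists of all $(\nu,j')\in\Omega_k$ such that $j'$ agrees with $j$ outside $I(\omega)$. The class and the free positions are constant on a cell, and the cells partition $\Omega_k$. Each of them has at least $2^{k/12-1}$ elements.

We also partition $\Omega_k$ into \emph{blocks}. If $p>2$, the blocks are the cells. If $p<2$, the block of $\omega$ consists of the elements of $\Omega_k$ that have the same class as $\omega$ and the same digits as $\omega$ on $I(\omega)$. Let $W_k$ be $\FF^{\Omega_k}$ with the norm
\[
\norm\xi_{W_k}=\Bigl(\sum_{B\text{ block}}\norm{\xi|_B}_2^p\Bigr)^{1/p},
\]
with the usual change if $p=\infty$. Define $L_k\colon c_{00}(\TT)\to W_k$ by $L_kz=(y_\omega(z))_{\omega\in\Omega_k}$.

A \emph{$p$-tree space} is the completion $\ZZ$ of $c_{00}(\TT)$ under any norm such that
\begin{equation}\label{eq:tree}
\sup_{k\ge1}\norm{L_kz}_{W_k}\lesssim\norm z\lesssim\sum_{k\ge1}\norm{L_kz}_{W_k},\qquad z\in c_{00}(\TT).
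\end{equation}
All the functionals $u_j^*$ and $y_\omega$ are bounded on $\ZZ$.

\begin{lemma}\label{lem:embed}
If $\ell_p$ is finitely representable in a Banach space $\XX$, then $\XX$ has a subspace that is a $p$-tree space.
\end{lemma}

\begin{proof}
By Dvoretzky's theorem, $W_k$ embeds $2$-isomorphically into some $\ell_p^n$. Finite representability of $\ell_p$ passes to subspaces of finite codimension, so $W_k$ embeds $4$-isomorphically into each of them.

Choose inductively $J_k\colon W_k\to\XX$ with $\norm\xi\le\norm{J_k\xi}\le4\norm\xi$. At each step, select a finite set of norm-one functionals that $2$-norms the span of the ranges chosen so far, and require all later ranges to lie in their kernels. The partial sum projections on the span of the ranges then have norm at most $2$. Hence $\norm z:=\norm{\sum_kJ_kL_kz}$ satisfies \eqref{eq:tree}.
\end{proof}

From now on $\ZZ$ is a $p$-tree space. Implicit constants do not depend on the level.

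\begin{lemma}\label{lem:cell}
For every cell $\Gamma$, of cardinality $m$, and all signs $r_\omega,r'_\omega\in\{-1,1\}$,
\[
\norm{\sum_{\omega\in\Gamma}r_\omega e_\omega}_\ZZ\ \norm{\sum_{\omega\in\Gamma}r_\omega'y_\omega}_{\ZZ^*}\lesssim m^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Let $k$, $\kappa$ and $I$ be the level, class and free positions of $\Gamma$. Denote the two sums by $g$ and $y$. By (L2), $L_{k'}g=0$ unless $\abs{k'-k}\le1$.

Suppose $p>2$. Since $\Gamma$ is a block, $\norm y\lesssim m^{1/2}$. Let $\omega_1',\omega_2'$ belong to one block and be linked to $\omega_1,\omega_2\in\Gamma$, respectively. By (L3) the class of that block is not $\kappa$, so $\omega_1'$ and $\omega_2'$ have the same digits on $I$. By (L2), so do $\omega_1$ and $\omega_2$, whence $\omega_1=\omega_2$. Thus the vectors $L_{k'}e_\omega$, $\omega\in\Gamma$, are supported on disjoint families of blocks. Each has norm at most $15$ by (L1). Hence $\norm g\lesssim m^{1/p}$, and $1/2+1/p=1-\delta$.

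Suppose $p<2$. The elements of $\Gamma$ lie in different blocks, so $\norm y\lesssim m^{1/p'}$. Let $\omega'$ be linked to $\omega\in\Gamma$. By (L3), $I(\omega')$ is disjoint from $I$. By (L2), the digits of $\omega'$ on $I(\omega')$ are those of $\omega$, and these digits are common to all elements of $\Gamma$. So the block of $\omega'$ is determined by $\Gamma$, the level of $\omega'$ and its class. Therefore $L_{k'}g$ is supported on at most $12$ blocks. By (L1) it has at most $15m$ nonzero entries, each of modulus at most $15$. Hence $\norm g\lesssim m^{1/2}$, and $1/2+1/p'=1-\delta$.
\end{proof}

Let $F_k$ be the span of $\{u_j\colon\abs j\le k\}$ in $\ZZ$, so that $\dim F_k<2^{k+1}$. For a linear map $T$ into $\ZZ$ whose domain contains $F_k$, define
\[
\tr_k(T)=2^{-k}\sum_{\abs j=k}u_j^*(Tu_j).
\]
Put $\gamma=\delta/12$. Since the cells partition $\Omega_k$, which has $3\cdot2^k$ elements,
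\begin{equation}\label{eq:cells}
2^{-k}\sum_{\Gamma\text{ cell of }\Omega_k}\abs\Gamma^{1-\delta}\lesssim2^{-\gamma k}.
\end{equation}

The first estimate in the next lemma is the usual one in Enflo's method. The second is the additional feature that we need in order to deal with the TGA.

\begin{lemma}\label{lem:trace}
Let $k\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item $\abs{\tr_k(T)-\tr_{k-1}(T)}\lesssim2^{-\gamma k}\norm T$ for every $T\colon F_k\to\ZZ$.
\item $\abs{\tr_k(S_B)}\lesssim2^{-\gamma k}u(B,F_k)$ for every system in $\ZZ$ and every finite $B\subseteq\NN$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Expanding the right-hand side shows that, for each edge $j$,
\[
u_j^*(Tu_j)-u_{j^-}^*(Tu_{j^-})=y_{1,j}(Te_{1,j})-y_{2,j}(Te_{2,j})-y_{3,j}(Te_{3,j}).
\]
Every node has two children, so the average of the left-hand side over $\abs j=k$ is $\tr_k(T)-\tr_{k-1}(T)$. The index $\nu$ is constant on cells. Hence
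\[
\abs{\tr_k(T)-\tr_{k-1}(T)}\le2^{-k}\sum_\Gamma\abs{\sum_{\omega\in\Gamma}y_\omega(Te_\omega)}.
\]
The inner sum equals $\Ave_r\,(\sum_{\Gamma}r_\omega y_\omega)(T\sum_{\Gamma}r_\omega e_\omega)$, where the average runs over all choices of signs. Now apply Lemma~\ref{lem:cell} and \eqref{eq:cells}.

(ii) We first show that, for $x\in\ZZ$, $x^*\in\ZZ^*$ and every edge $j$,
\begin{equation}\label{eq:three}
\abs{x^*(u_j)\,u_j^*(x)}\le2\sum_{\nu=1}^3\abs{x^*(e_{\nu,j})}\abs{y_{\nu,j}(x)}.
\end{equation}
Put $a=x^*(u_{j^-})$, $a'=x^*(u_j)$, $\xi=u_{j^-}^*(x)$ and $\xi'=u_j^*(x)$. The sum on the right is
\[
D=\abs{a'\xi}+\abs{a\xi'}+\abs{(a+a')(\xi-\xi')}.
\]
We have $\abs{a\xi-a'\xi'}\le D$ and $\abs{a\xi}\abs{a'\xi'}=\abs{a'\xi}\abs{a\xi'}\le D^2$. So one of $\abs{a\xi}$ and $\abs{a'\xi'}$ is at most $D$, and both are at most $2D$. This proves \eqref{eq:three}.

Applying \eqref{eq:three} to each term of $S_B$ gives
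\[
\abs{\tr_k(S_B)}\le2^{1-k}\sum_\Gamma\sum_{n\in B}\sum_{\omega\in\Gamma}\abs{x_n^*(e_\omega)}\abs{y_\omega(x_n)}.
\]
By the Cauchy--Schwarz and Khintchine inequalities,
\[
\sum_{\omega\in\Gamma}\abs{x_n^*(e_\omega)}\abs{y_\omega(x_n)}\le3\Ave_{r,r'}\abs{x_n^*\Bigl(\sum_{\omega\in\Gamma}r_\omega e_\omega\Bigr)}\,\abs{\Bigl(\sum_{\omega\in\Gamma}r'_\omega y_\omega\Bigr)(x_n)}.
\]
Sum over $n\in B$ inside the average. Since $e_\omega\in F_k$ for $\omega\in\Omega_k$, Lemma~\ref{lem:cell} bounds the result by a constant times $\abs\Gamma^{1-\delta}u(B,F_k)$. We conclude by \eqref{eq:cells}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\XX$ be a Banach space that fails to have type $2-\epsilon$ or fails to have cotype $2+\epsilon$ for some $0<\epsilon<1$. Then $\XX$ has a separable subspace $\ZZ$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item $\ZZ$ is not complemented in any Banach or quasi-Banach space with a quasi-greedy basis.
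\item There is no system in $\ZZ$ for which the $\theta$-greedy algorithm converges with $\theta<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By the Maurey--Pisier theorem \cite{MP}, $\ell_p$ is finitely representable in $\XX$ for some $p\in[1,\infty]\setminus\{2\}$. Let $\ZZ\subseteq\XX$ be a $p$-tree space given by Lemma~\ref{lem:embed}. By Theorem~\ref{thm:dilation}, it suffices to show that $\ZZ$ has no quasi-greedy frame that is truncation quasi-greedy.

Suppose it has one. For $k\ge1$ and $t>0$ put
\[
A_k(t)=A(F_k,t),\qquad c_k(t)=\tr_k(S_{A_k(t)}).
\]
We have
\[
c_{k+1}(t)-c_k(t)=(\tr_{k+1}-\tr_k)(S_{A_{k+1}(t)})+\tr_k(S_{A_{k+1}(t)\setminus A_k(t)}).
\]
We estimate the first term by Lemma~\ref{lem:trace}(i) and Lemma~\ref{lem:local}(i), and the second by Lemma~\ref{lem:trace}(ii) and Lemma~\ref{lem:local}(ii). Since $\log_2\dim F_{k+1}\le k+2$, there is $C$, independent of $k$ and $t$, such that
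\[
\abs{c_{k+1}(t)-c_k(t)}\le Ck2^{-\gamma k}.
\]
For each fixed $t$, Lemma~\ref{lem:trace}(ii) and Lemma~\ref{lem:local}(iii) give $\lim_kc_k(t)=0$. Therefore
\[
\abs{c_k(t)}\le C\sum_{l\ge k}l\,2^{-\gamma l},\qquad k\ge1,\ t>0.
\]
For each fixed $k$, Lemma~\ref{lem:local}(iv) gives $\lim_{t\to0}c_k(t)=\tr_k(\mathrm{Id})=1$. So every tail of the convergent series $C\sum_ll\,2^{-\gamma l}$ is at least $1$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:lp}
The spaces $c_0$ and $\ell_p$, $1\le p<\infty$, $p\ne2$, have subspaces that are not complemented in any quasi-Banach space with a quasi-greedy basis. These subspaces have quasi-greedy frames, but none of those frames is truncation quasi-greedy.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm:frames}, \ref{thm:dilation} and \ref{thm:main}.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{thm:main} cannot be weakened to $\XX$ not being isomorphic to a Hilbert space. Johnson \cite{Joh} constructed such spaces all of whose subspaces have the bounded approximation property. As explained in the Introduction, each of these subspaces is complemented in a Banach space with an almost greedy basis.
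\end{remark}

We finish by showing that no lower bound for the unconditionality parameters can detect the obstruction in Theorem~\ref{thm:main}. The basis below comes from the extended Dilworth--Kalton--Kutzarova method of \cite[Section 3]{AAB}, applied with very lacunary blocks.

\begin{corollary}
For $1<p<\infty$, $p\ne2$, there is a subspace $\ZZ$ of $\ell_p$ with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*,widest=ii]
\item For every nondecreasing unbounded $h\colon\NN\to[1,\infty)$, the space $\ZZ$ has a bidemocratic basis with $k_m\lesssim h(m)$.
\item There is no quasi-Banach space $\YY$ such that $\ZZ\oplus\YY$ has a quasi-greedy basis.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $\ZZ$ from Corollary~\ref{cor:lp}, so that (ii) holds. Being an infinite-dimensional subspace of $\ell_p$, it contains a complemented copy of $\ell_p$ \cite[Proposition 2.a.2]{LT1}. Hence $\ZZ\simeq\ell_p\oplus\ZZ$. By \cite{OP}, it has a normalized basis $(v_k)$ in the sense of Section 2.

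Partition $\NN$ into consecutive intervals $\sigma_k$ of lengths $m_k\ge2$, with $m_{k+1}\ge2m_k$ and $h(m_k)\ge k$. For $f=(f_n)\in c_{00}$ put
\[
a_k(f)=m_k^{-1/p'}\sum_{n\in\sigma_k}f_n,\qquad Qf=f-\sum_ka_k(f)\,m_k^{-1/p}\Ind_{\sigma_k},
\]
and $\norm f=\norm{Qf}_p+\norm{\sum_ka_k(f)v_k}_\ZZ$. By \cite[Lemma 3.2]{AAB}, the completion is isomorphic to $Q(\ell_p)\oplus\ZZ$. Since $Q$ is a bounded projection of infinite rank on $\ell_p$, this space is isomorphic to $\ZZ$ \cite[Theorem 2.a.3]{LT1}. We have
\[
\norm{Qf}_p+\sup_k\abs{a_k(f)}\lesssim\norm f\lesssim\norm f_p+\sum_k\abs{a_k(f)}.
\]

Let $\abs A\le m$ and $\rho_k=\min\{1,m/m_k\}$. H\"older's inequality and the lacunarity of $(m_k)$ give
\begin{align*}
\norm{\Ind_A}&\lesssim m^{1/p}+\sum_k\rho_km_k^{1/p}\lesssim m^{1/p},\\
\sum_{n\in A}\abs{f_n}&\lesssim\Bigl(m^{1/p'}+\sum_k\rho_km_k^{1/p'}\Bigr)\norm f\lesssim m^{1/p'}\norm f.
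\end{align*}
So the unit vectors form a bidemocratic basis. Moreover,
\[
\norm{f\Ind_A}_p\lesssim\Bigl(1+\sum_k\rho_k^{1/p}\Bigr)\norm f,\qquad
\abs{a_k(f\Ind_A)}\le\rho_k^{1/p'}\norm{f\Ind_{\sigma_k}}_p\lesssim\rho_k^{1/p'}\norm f.
\]
Therefore $k_m\lesssim1+\abs{\{k\colon m_k\le m\}}\le1+h(m)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAB} F. Albiac, J. L. Ansorena and M. Berasategui, \emph{Sparse approximation using new greedy-like bases in superreflexive spaces}, arXiv:2205.09478. (Numbering refers to the 2022 preprint.)

\bibitem{AABB} F. Albiac, J. L. Ansorena, M. Berasategui and P. M. Bern\'a, \emph{When greedy approximation breaks: counterexamples in quasi-Banach spaces}, arXiv:2510.13693.

\bibitem{AABBL} F. Albiac, J. L. Ansorena, M. Berasategui, P. M. Bern\'a and S. Lassalle, \emph{Bidemocratic bases and their connections with other greedy-type bases}, arXiv:2105.15177.

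\bibitem{AABW} F. Albiac, J. L. Ansorena, P. M. Bern\'a and P. Wojtaszczyk, \emph{Greedy approximation for biorthogonal systems in quasi-Banach spaces}, Dissertationes Math. 560 (2021).

\bibitem{AADK} F. Albiac, J. L. Ansorena, S. J. Dilworth and D. Kutzarova, \emph{Building highly conditional almost greedy and quasi-greedy bases in Banach spaces}, J. Funct. Anal. 276 (2019), 1893--1924.

\bibitem{AAT} F. Albiac, J. L. Ansorena and V. Temlyakov, \emph{Twenty-five years of greedy bases}, J. Approx. Theory 307 (2025).

\bibitem{CHL} P. G. Casazza, D. Han and D. R. Larson, \emph{Frames for Banach spaces}, Contemp. Math. 247 (1999), 149--182.

\bibitem{Cyb} G. Cybenko, \emph{Approximation by superpositions of a sigmoidal function}, Math. Control Signals Systems 2 (1989), 303--314.

\bibitem{DKK} S. J. Dilworth, N. J. Kalton and D. Kutzarova, \emph{On the existence of almost greedy bases in Banach spaces}, Studia Math. 159 (2003), 67--101.

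\bibitem{Enf} P. Enflo, \emph{A counterexample to the approximation problem in Banach spaces}, Acta Math. 130 (1973), 309--317.

\bibitem{Hel} S. Helgason, \emph{The Radon Transform}, 2nd ed., Birkh\"auser, 1999.

\bibitem{Joh} W. B. Johnson, \emph{Banach spaces all of whose subspaces have the approximation property}, in: Special Topics of Applied Mathematics, North-Holland, 1980, 15--26.

\bibitem{JLS} W. B. Johnson, J. Lindenstrauss and G. Schechtman, \emph{On the relation between several notions of unconditional structure}, Israel J. Math. 37 (1980), 120--129.

\bibitem{JRZ} W. B. Johnson, H. P. Rosenthal and M. Zippin, \emph{On bases, finite dimensional decompositions and weaker structures in Banach spaces}, Israel J. Math. 9 (1971), 488--506.

\bibitem{KTJ} R. A. Komorowski and N. Tomczak-Jaegermann, \emph{Banach spaces without local unconditional structure}, Israel J. Math. 89 (1995), 205--226.

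\bibitem{KT99} S. V. Konyagin and V. N. Temlyakov, \emph{A remark on greedy approximation in Banach spaces}, East J. Approx. 5 (1999), 365--379.

\bibitem{KT02} S. V. Konyagin and V. N. Temlyakov, \emph{Greedy approximation with regard to bases and general minimal systems}, Serdica Math. J. 28 (2002), 305--328.

\bibitem{LT1} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces I}, Springer, 1977.

\bibitem{LT2} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.

\bibitem{MP} B. Maurey and G. Pisier, \emph{S\'eries de variables al\'eatoires vectorielles ind\'ependantes et propri\'et\'es g\'eom\'etriques des espaces de Banach}, Studia Math. 58 (1976), 45--90.

\bibitem{OP} R. I. Ovsepian and A. Pe{\l}czy\'nski, \emph{On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$}, Studia Math. 54 (1975), 149--159.

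\bibitem{Pel} A. Pe{\l}czy\'nski, \emph{Any separable Banach space with the bounded approximation property is a complemented subspace of a Banach space with a basis}, Studia Math. 40 (1971), 239--243.

\bibitem{Str} R. S. Strichartz, \emph{Radon inversion---variations on a theme}, Amer. Math. Monthly 89 (1982), 377--384.

\bibitem{Sza} A. Szankowski, \emph{Subspaces without the approximation property}, Israel J. Math. 30 (1978), 123--129.

\bibitem{Ter} P. Terenzi, \emph{Every separable Banach space has a bounded strong norming biorthogonal sequence which is a Steinitz basis}, Studia Math. 111 (1994), 207--222.

\bibitem{Woj} P. Wojtaszczyk, \emph{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory 107 (2000), 293--314.

\end{thebibliography}

\end{document}
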